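\documentclass[amsmath,amssymb]{revtex4}
\begin{document}

\title{Breakdown of the SUSY-like relation between timelike anomalous
dimensions at order $\alpha_s^3$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The resummed first Mellin moments of the timelike splitting functions, which
drive the average hadron multiplicities of quark and gluon jets, obey a
SUSY-like linear relation through next-to-next-to-leading-logarithmic (NNLL)
order. We determine how far this relation extends. Assuming the operator
mixing of the DGLAP and BFKL trajectories and the reciprocity of timelike and
spacelike evolution, we show that it first fails at N$^5$LL order. In the
$\overline{\rm MS}$ scheme, the violation is $16\zeta_3N_c\alpha_s^3/\pi$ for
any number of quark flavors. It is caused by correlations among four color
charges, and we calculate the required three-loop soft-gluon spectrum from the
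classical Yang-Mills equations in dimensional regularization. We also obtain
the responsible logarithms to all orders in closed form, as well as the first
quartic-Casimir terms in the gluon-to-quark multiplicity ratio and in the
growth rate of the multiplicity.
\end{abstract}

\maketitle

The inclusive production of a fast hadron is described in QCD by the
fragmentation functions $D_{q,g}(x,\mu^2)$. They must be taken from experiment
at one scale, while their variation with the factorization scale $\mu$ is
predicted by the timelike Dokshitzer-Gribov-Lipatov-Altarelli-Parisi (DGLAP)
equations \cite{DGLAP}. For the $N$th Mellin moments of the flavor-averaged
quark function $D_s$ and the gluon function $D_g$, these read
\begin{equation}
\mu^2\frac{d}{d\mu^2}\begin{pmatrix}D_s\\D_g\end{pmatrix}
=P\begin{pmatrix}D_s\\D_g\end{pmatrix},\qquad
P=\begin{pmatrix}P_{qq}&P_{gq}\\P_{qg}&P_{gg}\end{pmatrix}.
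\label{dglap}
\end{equation}

The moment $N=1$ counts particles and so governs the average hadron
multiplicities of jets. Fixed-order perturbation theory fails there, because
$P$ contains terms as singular as $\alpha_s^n/(N-1)^{2n-1}$. After
resummation, the first moments become series in
$\gamma_0=\sqrt{C_A\alpha_s/(2\pi)}$. The leading logarithms (LL)
\cite{Mueller} give the term of order $\gamma_0$. The next-to-leading (NLL)
\cite{Vogt,Albino} and next-to-next-to-leading (NNLL) \cite{KVY} ones give the
terms of orders $\gamma_0^2$ and $\gamma_0^3$ in the $\overline{\rm MS}$ scheme.

Kniehl and Kotikov \cite{KK} observed that the combination
\begin{equation}
\Delta=C^{-1}P_{gq}-P_{gg}-CP_{qg}+P_{qq},\qquad C=\frac{C_F}{C_A},
\label{delta}
\end{equation}
vanishes at $N=1$ through $\mathcal{O}(\gamma_0^3)$ for any number $n_f$ of
flavors. For $C=1$, this is a relation familiar from supersymmetric (SUSY)
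QCD, and special cases had been noticed in Refs.~\cite{Albino,KVY}. The
relation permits a closed-form solution of Eq.~(\ref{dglap}), which has been
used to determine $\alpha_s$ \cite{KK,Update}, and it has been linked to
Casimir scaling \cite{Teryaev}. Whether it persists at higher orders was left
open in Ref.~\cite{KK}. Since then, the singularity at $N=1$ has been
understood as a mixing of light-ray operators, or detectors, on the DGLAP and
Balitsky-Fadin-Kuraev-Lipatov (BFKL) trajectories \cite{Detectors,Chang}. Wang
has renormalized this system at two loops \cite{Wang1} and obtained the growth
rate of the multiplicity through N$^4$LL order \cite{Wang2}. It is pointed out
in Ref.~\cite{Wang2} that operators with more than two color charges enter at
N$^5$LL order, but their effect is not calculated there.

In this Letter, we calculate this effect and show that it ends the SUSY-like
relation. For the gauge group SU($N_c$) and any $n_f$, we find, through
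N$^5$LL order,
\begin{equation}
\Delta\big|_{N=1}=\frac{768\,\zeta_2\zeta_3}{N_c^2}\,\gamma_0^6
=\frac{16\zeta_3}{\pi}N_c\,\alpha_s^3 .
\label{main}
\end{equation}
The derivation uses two general properties, which we take from the literature
and do not prove. The first is that the detectors degenerate at $N=1$ close
under renormalization with regular coefficients, as stated in Eq.~(\ref{mix})
below. This has been verified at one and two loops \cite{Chang,Wang1} and also
underlies Ref.~\cite{Wang2}. The second is the reciprocity relation
$\lambda^T(N)=\lambda^S(N+2\lambda^T(N))$ between the eigenvalues of the
timelike and spacelike matrices \cite{Recip}, which we need for just one
four-loop coefficient.

We start from the renormalization of detectors in $d=4-2\epsilon$ dimensions.
We put
\begin{equation}
a=\gamma_0^2,\qquad \omega=\frac{N-1}{2},\qquad
\theta=\mu^2\frac{d}{d\mu^2}=-[\epsilon+b(a)]\,a\partial_a,
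\end{equation}
where $b=\mathcal{O}(a)$ encodes the $\beta$ function. We assign weight one to
$\omega$ and $\epsilon$ and weight two to $a$, and write $O_k$ for terms of
weight at least $k$. The N$^k$LL terms of $P$ are those of weight $k+1$. As in
Ref.~\cite{KVY}, their first moments are defined by summing them to all orders
in $a/\omega^2$ and then letting $\omega\to0$.

The two DGLAP detectors count quarks and gluons of energy $k^0$ with the factor
$(k^0)^{N-1}$. At $\omega=0$, they are degenerate with detectors
$\mathcal{B}_\alpha$ that ignore energies and measure correlations among the
color charges $T_i$ of the final partons. We classify the $\mathcal{B}_\alpha$
by their degree in the symmetrized $T_i$. Lorentz invariance admits only one of
degree two, the dipole or BFKL detector $\mathcal{B}_0$. A collinear pole of
$\mathcal{B}_\alpha$ at $\omega=0$ has a DGLAP detector as its residue and is
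subtracted. A $\mu$-independent detector is then a combination of minimally
renormalized operators, with coefficients
$\tilde D=(\tilde D_s,\tilde D_g)^T$ and $B_\alpha$. Our first input is that
\begin{equation}
\theta\tilde D=p\tilde D+\sum_\alpha v_\alpha B_\alpha,\qquad
(\theta+\omega)B_\alpha=w_\alpha\tilde D+\sum_\beta M_{\alpha\beta}B_\beta,
\label{mix}
\end{equation}
where all coefficients are power series in $a$ and $\omega$, and $p$,
$w_\alpha$, and $M_{\alpha\beta}$ vanish at $a=0$. At tree level, $v_\alpha$ is
the residue just mentioned. It is given by the value of $\mathcal{B}_\alpha$ on
a color singlet of two Wilson lines in the representation $R=F$ or $A$. For the
dipole, this value is proportional to $C_R$, so that we may normalize
\begin{equation}
v_0=(C,1)^T+\mathcal{O}(a),\qquad w_0=(0,a)+O_3 .
\end{equation}
For $\alpha\ne0$, $w_\alpha$ and $M_{\alpha\beta}$ describe soft emission off
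Wilson lines and therefore carry connected color factors \cite{Webs}.

The bare quark and gluon detectors correspond to the two power-series solutions
of Eq.~(\ref{mix}) for which, at $a=0$, $\tilde D$ is a unit vector and
$B_\alpha=0$. At fixed $\omega\neq0$, the $B_\alpha$ can be eliminated order by
order in $a$, with denominators $\omega-n\epsilon$ only. This leaves a
two-component equation whose kernel is finite at $\epsilon=0$. A finite
renormalization makes that kernel independent of $\epsilon$. Collecting the two
solutions in a matrix, we thus have (see also Ref.~\cite{Wang1})
\begin{equation}
\tilde D=cZ,\qquad B_\alpha=c_\alpha Z,\qquad \theta Z=PZ .
\label{cz}
\end{equation}
Here, $Z$ is the pure-pole factor of the $\overline{\rm MS}$ scheme, and
$c=1+\mathcal{O}(a)$ and $c_\alpha=\mathcal{O}(a)$ are power series in
$\epsilon$. All these steps respect the weight.

We first isolate the effect of the operators with $\alpha\neq0$. An $L$-loop
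step in the second of Eqs.~(\ref{mix}) raises the weight by $2L-1$. In
particular, $B\equiv B_0$ has weight one. A connected $L$-loop term of
$w_\alpha$ has degree at most $L+1$ for an observed gluon and at most $L$ for
an observed quark. A connected $L$-loop term of $M_{\alpha0}$ has degree at
most $L+2$. The terms of degrees $L+1$ and $L+2$, respectively, stem from tree
graphs and are classical. Charge conjugation removes $d^{abc}$. An odd change
of degree then comes with an odd number of factors $if^{abc}$ and, by
Hermiticity, requires an absorptive part. The one-loop absorptive pole is
proportional to the number $\sum_{i\ne j}T_i\cdot T_j$ and cancels against its
conjugate. Odd changes of degree thus begin at two loops.

Operators of odd degree therefore enter with weight three. Their matrix
elements in a two-line state vanish through two loops (see also
Ref.~\cite{Wang1}). Indeed, the two- and three-parton states have a unique
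color vector, and the four-parton states are needed only at tree level. All
color density matrices are thus real, while an odd operator is imaginary.
Consequently, odd operators reach $\tilde D$ neither through $v_\alpha$ at tree
level or one loop, nor through the two-loop $M_{\beta\alpha}$ followed by the
tree-level $v_\beta$. Every other route contributes $O_7$ to $\theta\tilde D$.

For even operators with $\alpha\ne0$, the bound on the degree shows that
$M_{\alpha0}$ vanishes at one loop. At two loops, it could only be classical,
and we shall see that it vanishes there too, in line with
Ref.~\cite{CaronHuot}. The even operators hence begin with the three-loop gluon
term of $w_\alpha$. This is a color quadrupole of the type found in the
triple-soft current \cite{Catani}, and its coefficient $Y$ has weight five. On
two Wilson lines, connected color factors are proportional to $C_R$ through
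three loops. At four loops, there also appear
\begin{equation}
q_R=\frac{d_R^{abcd}d_A^{abcd}}{N_RC_A^4}
\qquad\mbox{and}\qquad n_f\frac{d_R^{abcd}d_F^{abcd}}{N_R},
\label{qR}
\end{equation}
where $N_R$ is the dimension of $R$. We remove the $C_R$ part of each
tree-level $v_\alpha$ by subtracting a multiple of $\mathcal{B}_0$ from
$\mathcal{B}_\alpha$. Then $Y$ does not feed $\tilde D$ at weight five. Two
routes remain at weight six: the three-loop kernel acting on the dipole, and
the one-loop kernel acting on the quadrupole. Eq.~(\ref{mix}) reduces to
\begin{align}
\theta\tilde D&=p\tilde D+v_0B+(q_F,q_A)^TX+O_7,&
(\theta+\omega)B&=w_0\tilde D+M_{00}B+O_7,\nonumber\\
(\theta+\omega)X&=\kappa_1a^3B+\kappa_2aY,&
(\theta+\omega)Y&=a^3\tilde D_g,
\label{X}
\end{align}
with two numbers $\kappa_1$ and $\kappa_2$. A term of the same form could
accompany the second invariant in Eq.~(\ref{qR}), but both of its coefficients
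will turn out to be zero.

To find $\kappa_2$, we need the classical soft-gluon spectrum of lightlike
charges $e_i^a$, with $\sum_ie_i=0$, that leave the origin in the directions
$n(z_i)$. Here, $z$ is a stereographic coordinate. The spectrum is given by the
square of the retarded solution of the Yang-Mills equations \cite{Classical}.
We must work in $d$ dimensions, because a term of the form $\epsilon/\epsilon$
survives. We absorb the coupling $g$ into the field $\mathcal{A}_\mu$, write
$[e,e']^a=f^{abc}e^be'^c$, and use the coordinates
$\xi^\mu=u\bar n^\mu+\sigma n^\mu(z)$, with
$d\xi^2=2du\,d\sigma-\sigma^2dz^2$. The field is confined to the forward cone
$u,\sigma>0$. In the gauge $\mathcal{A}_\sigma=0$, the charges do not precess,
and two of the field equations read
\begin{align}
\mathcal{D}_u\mathcal{F}_{\sigma k}
+\sigma^{2\epsilon}\partial_\sigma(\sigma^{-2\epsilon}\mathcal{F}_{uk})
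&=\sigma^{-2}\mathcal{D}_l\mathcal{F}_{lk},\nonumber\\
\mathcal{D}_u(\sigma^2\mathcal{F}_{\sigma u})+\mathcal{D}_k\mathcal{F}_{uk}
&=g^2\sigma^{2\epsilon}\delta(u)\sum_ie_i\delta(z-z_i),
\label{ym}
\end{align}
where $k$ and $l$ label the components of $z$. Near the light cone,
$u\ll\sigma$, the residual gauge freedom lets us choose
$\mathcal{A}_u=\mathcal{O}(1/\sigma)$. Up to powers of $u/\sigma$, the first
equation becomes
$\partial_u(\partial_\sigma-\epsilon/\sigma)\mathcal{A}_k=0$. Causality and
dimensional analysis then give the radiation field
\begin{equation}
\mathcal{A}_k=\sigma^\epsilon\sum_{m\ge1}u^{(2m-1)\epsilon}\,W^{(m)}_k(z),
\qquad W^{(m)}\propto g^{2m}.
\label{rad}
\end{equation}

The functions $W^{(m)}$ are fixed by the fact that the field strength inside
the cone vanishes as $\epsilon\to0$. To see this, suppose that it does so below
order $m$. At $\epsilon=0$, the field strength of order $m$ is then a
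scale-invariant solution of the free Maxwell equations. For a wave number $\nu$
conjugate to $z$, there are two such solutions regular inside the cone. With
$\eta=\sqrt{2u/\sigma}$, they are a transverse potential $K_0(\nu\eta)$ and the
potential $\nu\eta K_1(\nu\eta)\,d\ln\xi^2$. Both have
$\mathcal{F}_{uk}\propto1/u$ near the cone, whereas Eq.~(\ref{rad}) gives
$\mathcal{F}_{uk}=\mathcal{O}(\epsilon)$. Hence both are absent. We may thus
put $\mathcal{F}_{kl}=0$, and also $\mathcal{F}_{\sigma u}=0$ in the integral
of the second of Eqs.~(\ref{ym}) over $u$. For $W=\sum_mW^{(m)}$, this yields
\begin{equation}
\partial_kW_l-\partial_lW_k+[W_k,W_l]=0,\qquad
\partial_kW_k+\sum_{m,n}\frac{2n-1}{2(m+n-1)}\,[W^{(m)}_k,W^{(n)}_k]
=g^2\sum_ie_i\delta(z-z_i).
\label{W}
\end{equation}
The same reasoning excludes poles in $\epsilon$, since the leading one would
have neither curl nor divergence. Equations of this type are known from the
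Weizs\"acker-Williams field and from color memory \cite{Memory}. The double sum
is the color charge carried away by gluons harder than the observed one, and
its coefficients are specific to dimensional regularization.

For $\epsilon\to0$, each term of Eq.~(\ref{rad}) is a step function of $u$. The
Fourier amplitudes are therefore in phase, and the radiated color charge per
unit of $\ln k^0$ is $\mathcal{O}(\epsilon)$. The dipole detector thus has no
classical two-loop pole, as anticipated above. The gluon spectrum is
\begin{equation}
dn=\frac{1}{4\pi^2\alpha_s}\,\frac{dk^0}{k^0}\,d^2z\,W_k^aW_k^a .
\label{spec}
\end{equation}

We need three charges, which we place at $z=0$, $1$, and $\infty$. With
$L_1=\ln|z|^2$, $L_2=\ln|1-z|^2$, and $\phi=\alpha_s(e_1L_1+e_2L_2)$,
Eq.~(\ref{W}) gives
\begin{equation}
W_k^{(1)}=\partial_k\phi,\qquad
W_k^{(2)}=-\frac12[\phi,\partial_k\phi],\qquad
\partial_kW_k^{(3)}=-\frac12[\partial_k\phi,W_k^{(2)}].
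\end{equation}
Up to the sign convention for $g$, $W^{(2)}$ agrees with the classical part of
the absorptive term in the one-loop soft current \cite{CG}. The fields
$W^{(2)}$ and $W^{(3)}$ grow only logarithmically at the charges, so that we
may integrate by parts,
\begin{equation}
\int d^2z\,W^{(1)}\cdot W^{(3)}
=\frac12\int d^2z\,[\phi,\partial_k\phi]\cdot W_k^{(2)}
=-\int d^2z\,(W^{(2)})^2 .
\label{parts}
\end{equation}
There is an independent check of Eq.~(\ref{parts}), and hence of the double sum
in Eq.~(\ref{W}). The interior of the cone stores a slowly varying dilatation
charge of $\mathcal{O}(\epsilon^2)$, so that the flux of this charge at fixed
$u/\sigma$ must vanish at $\mathcal{O}(\epsilon^2)$. The flux is proportional
to
$\int d^2z\,[(u\partial_u\mathcal{A}_k)^2-(\sigma\partial_\sigma\mathcal{A}_k)^2]$.
By Eq.~(\ref{rad}), its quartic term is
$8\epsilon^2\int d^2z\,[(W^{(2)})^2+W^{(1)}\cdot W^{(3)}]$, which is indeed
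zero.

We use two integrals,
\begin{equation}
\int d^2z\,\frac{L_1L_2}{|z|^2|1-z|^2}=4\pi\zeta_3,\qquad
\int d^2z\,(L_1-L_2)^4=48\pi\zeta_3 .
\label{int}
\end{equation}
They follow by differentiation, at $s=s'=-1$ and $s=s'=0$, from
\begin{equation}
\int d^2z\,|z|^{2s}|1-z|^{2s'}
=\pi\,\frac{\Gamma(1+s)\Gamma(1+s')\Gamma(-1-s-s')}
{\Gamma(-s)\Gamma(-s')\Gamma(2+s+s')}.
\end{equation}
Now,
\begin{equation}
(W^{(2)})^2=\alpha_s^4[e_1,e_2]^2\left[\frac{L_1L_2}{|z|^2|1-z|^2}
+\frac{L_1(L_1-L_2)}{|1-z|^2}+\frac{L_2(L_2-L_1)}{|z|^2}\right].
\end{equation}
The three terms have equal integrals, being related by M\"obius permutations of
$0$, $1$, and $\infty$. Eqs.~(\ref{spec}), (\ref{parts}), and (\ref{int}) then
give the three-loop quadrupole spectrum, integrated over angles,
\begin{equation}
dn=-\frac{3\zeta_3\alpha_s^3}{\pi}\,[e_1,e_2]^2\,\frac{dk^0}{k^0}.
\label{quad}
\end{equation}

We can now determine $\kappa_2$. For the bare gluon detector, Eq.~(\ref{X})
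yields
\begin{equation}
X=\frac{a^4}{\omega-4\epsilon}\left(\frac{\kappa_1}{\omega-\epsilon}
+\frac{\kappa_2}{\omega-3\epsilon}\right)+\mathcal{O}(a^5).
\label{X4}
\end{equation}
At leading weight, $q_RX$ is the quartic-Casimir part of the bare four-loop
moment per unit of $\ln\vartheta^2$, where $\vartheta$ is the opening angle of
the jet. The pole at $\omega=3\epsilon$, with residue $-\kappa_2a^4/\epsilon$,
is the Mellin transform of $x^{-1-6\epsilon}$. It therefore stems from three
soft loops and one harder gluon. That gluon is emitted with energy fraction
$x'$ at the rate $(\alpha_s/\pi)\,d\ln\vartheta^2\,dx'/x'^{\,1+2\epsilon}$, in
the color state $T^a$. Soft radiation then follows Eq.~(\ref{quad}), where
$e_1=T$ is the parent, $e_2=T_A$ is the gluon, and the rest of the event sits
at infinity. Define the adjoint matrix $\mathcal{T}=T^aT_A^a$. Then
$[e_1,e_2]^2=(\mathcal{T}^2)_{bc}T_A^bT_A^c$, and $T_A^bT_A^c$ has the
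expectation value $(\mathcal{T}^2)_{cb}$ in the emitted state. Up to terms
proportional to $C_R$, the color factor is thus
$\mathrm{tr}\,\mathcal{T}^4=C_A^4q_R$. The integrals over $x'$ and $x$ give
$-1/(2\epsilon)$ and $1/[2(\omega-3\epsilon)]$. Hence
$\kappa_2a^4=-3\zeta_3(C_A\alpha_s)^4/(4\pi^2)$, or
\begin{equation}
\kappa_2=-72\,\zeta_2\zeta_3 .
\label{k2}
\end{equation}
No quark loop enters this calculation.

The sum $\kappa=\kappa_1+\kappa_2$ follows from reciprocity. By
Eq.~(\ref{X4}), $P_{gq}$ and $P_{gg}$ contain the four-loop terms
$\kappa q_Ra^4/\omega^2$, while the quartic terms of $P_{qq}$ and $P_{qg}$ have
at most simple poles. The quartic double pole of the larger eigenvalue is
therefore that of $P_{gg}$. Since quartic invariants first occur at four loops,
reciprocity equates this pole to the spacelike one. In the spacelike case, the
$\mathcal{O}(\alpha_s^4)$ terms of fourth degree in the charge of the target
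are one-loop corrections to its classical field. Their logarithm of $x$ is
generated by the leading-order Balitsky equation \cite{Balitsky}, which
involves no quark loop. Again, only the gluon density $f_g$ acquires a double
pole, and the second invariant in Eq.~(\ref{qR}) has none. For a small dipole
of size $\delta$, whose cross section is $\pi^2\alpha_s\delta^2xf_g/N_c$, that
equation becomes
\begin{equation}
\frac{\partial\,xf_g}{\partial\ln(1/x)}
=\frac{1}{\pi^4}\int\frac{d^2z\,d^2z'}{|z-z'|^4}\,
\mathrm{tr}\,(1-U_z^\dagger U_{z'}),\qquad
U_z=\exp(i\alpha_s\mathcal{T}\ln|z|^2).
\end{equation}
The term quadratic in $\mathcal{T}$ reproduces the double-logarithmic limit,
which checks the normalization. The quartic term is a Coulomb correction of the
Bethe-Maximon type \cite{BM}. By Eq.~(\ref{int}), integrating its trace at
fixed $z-z'$ gives $-2\pi\zeta_3(C_A\alpha_s)^4q_R|z-z'|^2$. The remaining
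integral gives $\pi\ln\mu^2$. The splitting function thus contains
$-(2\zeta_3/\pi^2)(C_A\alpha_s)^4q_R\ln(1/x)/x$, whence
\begin{equation}
\kappa=-48\,\zeta_2\zeta_3,\qquad \kappa_1=24\,\zeta_2\zeta_3 .
\label{k1}
\end{equation}
We claim no novelty for $\kappa$ itself. It must be contained in the exact
spacelike four-loop results \cite{FourLoop} (for the $\mathcal{N}=4$ analog,
see Ref.~\cite{KV}), from which we have not extracted it. The deviation from
Casimir scaling quoted in Ref.~\cite{FourLoop} for the $\ln^2x/x$ terms has no
quartic invariant, in accordance with the absence of such a term at weight five
in Eq.~(\ref{X}).

We next show that the dipole sector alone never violates the SUSY-like
relation. We drop $X$ and $O_7$ from Eq.~(\ref{X}) and pass to
$Q=\tilde D_s-C\tilde D_g$ and $H=\tilde D_g$, so that
\begin{equation}
\theta Q=p_{QQ}Q+p_{QH}H+v_QB,\quad
\theta H=p_{HQ}Q+p_{HH}H+v_HB,\quad
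(\theta+\omega)B=w_QQ+w_HH+M_{00}B.
\label{three}
\end{equation}
All coefficients, with $v_H$ replaced by $v_H-1$, are divisible by $a$. For
$v_Q$, this expresses Casimir scaling at tree level. Furthermore,
$w_H=a+O_3$ and $w_Q=O_3$. In the corresponding basis, the
$\overline{\rm MS}$ matrix is
\begin{equation}
P=\begin{pmatrix}-A&E\\P_{qg}&G-A\end{pmatrix},\qquad
E=C\Delta,\quad A=CP_{qg}-P_{qq},\quad G=P_{gg}-P_{qq}+2CP_{qg}.
\label{P}
\end{equation}

The combination $\hat Q=Q-hH+\ell B$ obeys $\theta\hat Q=\lambda\hat Q$ if
\begin{equation}
\lambda=p_{QQ}-hp_{HQ}+\ell w_Q,\quad
w_H\ell=(\theta+p_{HH}-\lambda)h-p_{QH},\quad
v_Hh=v_Q+(\theta-\omega+M_{00}-\lambda)\ell .
\label{left}
\end{equation}
The right-hand side of the second equation is divisible by $a$. Let
$\theta_0=-\epsilon a\partial_a$ and eliminate $\ell$. At each weight,
$[1-(\theta_0-\omega)a^{-1}\theta_0]h$ then equals a polynomial known from
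lower weights. The operator subtracted from unity lowers the power of $a$ and
is thus nilpotent on polynomials. Hence $h=O_1$, $\ell$, and $\lambda$ exist as
power series in $a$, $\omega$, and $\epsilon$. At $a=0$, the third equation
reduces to
\begin{equation}
h|_{a=0}=-\omega\,\ell|_{a=0}.
\label{init}
\end{equation}
This factor $\omega$ is the origin of the SUSY-like relation. In the same way,
Eq.~(\ref{three}) has a solution $(Q,H,B)\propto(1,h',\ell')$ with power series
$h'=O_1$ and $\ell'=\mathcal{O}(a)$. They are determined by
$v_H\ell'=(\theta+\lambda'-p_{HH})h'-p_{HQ}$ and
$w_Hh'=(\theta+\omega+\lambda'-M_{00})\ell'-w_Q$, where
$\lambda'=p_{QQ}+p_{QH}h'+v_Q\ell'$.

By Eq.~(\ref{cz}), $\hat Q$ is proportional to $(1,-\rho)Z$, and the solution
just found corresponds to an $\overline{\rm MS}$ solution proportional to
$(1,y)^T$. Here, $\rho=\sum_k\rho_k\epsilon^k$ and $y=\sum_ky_k\epsilon^k$ are
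power series in $\epsilon$, equal to $h$ and $h'$ at $a=0$. They satisfy
\begin{equation}
\theta\rho=E-G\rho-P_{qg}\rho^2,\qquad \theta y=P_{qg}+Gy-Ey^2 .
\label{ric}
\end{equation}
Since $P$ does not depend on $\epsilon$, these equations split into
\begin{align}
a\partial_a\rho_k&=(G-ba\partial_a)\rho_{k+1}+P_{qg}(\rho^2)_{k+1},&
E&=(G-ba\partial_a)\rho_0+P_{qg}\rho_0^2,\nonumber\\
a\partial_ay_k&=-(G+ba\partial_a)y_{k+1}+E(y^2)_{k+1},&
P_{qg}&=-(G+ba\partial_a)y_0+Ey_0^2 .
\label{rec}
\end{align}

We also need the eigenvalues $P_{\pm\pm}$ of $P$. At $\epsilon=-b(a)$, the
operator $\theta$ vanishes, and Eq.~(\ref{cz}) shows that they are eigenvalues
of the $3\times3$ matrix in Eq.~(\ref{three}). One of them is $P_{--}=\lambda$,
a power series divisible by $a$ (see also Ref.~\cite{Wang2}). Dividing it out
of the characteristic polynomial leaves $P_{++}^2+\pi_1P_{++}=\pi_2$, with
power series $\pi_1=\omega+\mathcal{O}(a)$ and $\pi_2=a(1+O_1)$. At LL order,
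$G=P_{++}=\gamma$, where
\begin{equation}
\gamma=\frac{\Omega-\omega}{2},\qquad \Omega=\sqrt{\omega^2+4a},\qquad
t\equiv\int_0^a\frac{da}{a}\,\gamma
=2\gamma-\omega\ln\left(1+\frac{\gamma}{\omega}\right).
\end{equation}

Call a function of $a\geq0$ and $\omega>0$ with weight $n$ \emph{tame} if, for
each $j$, its $j$th derivative with respect to $a$ is bounded by
$\Omega^{n-2j}$ times a polynomial in $\ln(2\Omega/\omega)$. Products and
derivatives of tame functions are tame, as are $\omega$, $\gamma$,
$\Omega^{-1}$, and $(\gamma+\omega)^{-1}=\gamma/a$. So is
$\int_0^a\gamma f\,da/a$ if $f$ is tame and $n\ge0$. Weight by weight,
$P_{\pm\pm}/\gamma$ are thus tame. We claim that $G/\gamma$, $P_{qg}/\gamma$,
and $y_k$ are tame as well, and that $\rho_k$ and $E/\gamma$ are $\omega$ times
tame functions.

At weight zero, $G/\gamma=1$, the $y_k$ are constants, and $y_0$, $\rho_k$,
$E/\gamma$, and $P_{qg}/\gamma$ vanish. Suppose that the claim holds below
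weight $n$. The left column of Eq.~(\ref{rec}) gives $\rho_k$ and $y_k$ at
weight $n$ as their initial values plus integrals of the above type. The
initial value of $\rho_k$ contains the factor $\omega$ by Eq.~(\ref{init}), and
so does each term of its integrand. Because $\rho_0$ and $y_0$ have positive
weight, the right column then gives $E/\gamma$ and $P_{qg}/\gamma$ at weight
$n$. Finally, $G^2=(P_{++}-P_{--})^2-4EP_{qg}$ gives $G/\gamma$. This completes
the induction. At every weight, $E$ therefore vanishes as $\omega\to0$. The
same induction, applied to functions that are a multiple of $\Omega^n$ plus
$\omega$ times a tame function, shows that all entries of $P$ have finite
limits in the dipole sector.

As a check, the first step gives $E=p_{QH}\,\omega/(\gamma+\omega)$ and
$P_{qg}=p_{HQ}(\omega+t)/(\gamma+\omega)$. The one-loop values are
$p_{QH}=C[C_A+(1-2C)n_f]\alpha_s/(6\pi)$ and $p_{HQ}=n_f\alpha_s/(3\pi)$, and
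both expressions agree with the all-order NLL results of Ref.~\cite{KVY}.

It remains to restore the terms dropped from Eq.~(\ref{X}). They change $P$
from weight six on and $\rho$ from weight five on. We denote the leading
changes by $\delta E$ and $\delta\rho$, noting that $\delta\rho=0$ at $a=0$.
The same combination $\hat Q$ now obeys
$\theta\hat Q=\lambda\hat Q+(q_F-Cq_A)X+O_7$. At weight six, $X$ is nonzero
only for the bare gluon detector, and $Z$ may be replaced by its LL gluon entry
$e^{-t/\epsilon}$. The first of Eqs.~(\ref{ric}) thus acquires a source, and
its change at weight six is
\begin{equation}
\delta E\,e^{-t/\epsilon}=(q_F-Cq_A)X+\theta(\delta\rho\,e^{-t/\epsilon}).
\label{dE}
\end{equation}

We solve Eq.~(\ref{dE}) by an inversion in $\epsilon$, similar in spirit to
those used for the spacelike $P_{qg}$ \cite{CH}. Let $f$ be a power series in
$a$ and $\epsilon$ that vanishes at $a=0$. The equation
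$\theta(\hat fe^{-t/\epsilon})=fe^{-t/\epsilon}$ has the unique power-series
solution $\hat f=\sum_k(\epsilon\partial_t)^k(f/\gamma)$. We define the linear
operation $\langle fe^{-t/\epsilon}\rangle=\hat f|_{a=0}$. It annihilates the
last term of Eq.~(\ref{dE}) and maps $\gamma t^ke^{-t/\epsilon}$ to
$k!\,\epsilon^k$. At leading weight, $\theta H=B$ and $(\theta+\omega)B=aH$,
with $H=1$ at $a=0$. Applying the operation to the $\theta$ derivatives of
$a^nH$, $a^nB$, $aY$, and $X$, we get
\begin{gather}
\langle B\rangle=1,\qquad
\langle a^{n+1}H\rangle=(\omega+n\epsilon)\langle a^nB\rangle,\qquad
\langle a^{n+1}B\rangle=(n+1)\epsilon\langle a^{n+1}H\rangle
\qquad(n\ge0),\nonumber\\
(\omega+\epsilon)\langle aY\rangle=\langle a^4H\rangle,\qquad
\omega\langle X\rangle=\kappa_1\langle a^3B\rangle+\kappa_2\langle aY\rangle .
\end{gather}
With Eqs.~(\ref{k2}) and (\ref{k1}), it follows that
\begin{equation}
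\langle X\rangle=6\epsilon^3(\omega+2\epsilon)
[\kappa_1(\omega+\epsilon)+\kappa_2(\omega+3\epsilon)]
=6\kappa\,\epsilon^3(\omega+2\epsilon)(\omega+4\epsilon).
\end{equation}
Replacing $\epsilon^k$ by $\gamma t^k/k!$, we obtain the violating logarithms
to all orders in $a/\omega^2$,
\begin{equation}
\delta E=-48\,\zeta_2\zeta_3\,(q_F-Cq_A)\,\gamma\,t^3
\left(\omega^2+\frac32\,\omega t+\frac25\,t^2\right).
\label{tower}
\end{equation}
For small $a$, this starts with $\kappa(q_F-Cq_A)a^4/\omega^2$, as it must. It
vanishes for quarks in the adjoint representation, as expected from SUSY. For
fundamental quarks of SU($N_c$),
\begin{equation}
q_F=\frac{(N_c^2-1)(N_c^2+6)}{48N_c^4},\qquad
q_A=\frac{N_c^2+36}{24N_c^2},\qquad
q_F-Cq_A=-\frac{5C}{4N_c^2}.
\end{equation}
In the limit $\omega\to0$, we have $\gamma\to\gamma_0$ and $t\to2\gamma_0$, so
that $\Delta=\delta E/C=60\cdot(64/5)\,\zeta_2\zeta_3\gamma_0^6/N_c^2$. This is
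Eq.~(\ref{main}).

We now turn to the consequences for the multiplicities. Through N$^4$LL order,
the matrix in Eq.~(\ref{P}) is triangular at $N=1$. The combination $D_s-CD_g$
then evolves on its own, $D_g$ follows by quadrature, and the method of
solution in Ref.~\cite{KK} carries over. This stops at N$^5$LL order, where the
growing eigenvector has $D_s-CD_g=(E/\gamma_0)D_g$. The ratio of the
$\overline{\rm MS}$ plus components becomes
\begin{equation}
r_+=\frac{D_g^+}{D_s^+}
=\frac1C\left(1-\frac{768\,\zeta_2\zeta_3}{N_c^2}\,\gamma_0^5+\cdots\right).
\end{equation}
For $N_c=3$ and $\alpha_s=0.118$, Eq.~(\ref{main}) gives $\Delta\approx0.030$,
to be compared with $\gamma_0\approx0.237$.

Most of this sizeable effect is a feature of the $\overline{\rm MS}$ scheme.
Measured multiplicities follow from Eq.~(\ref{X}) at $\epsilon=\omega=0$. The
matrix elements of the renormalized detectors in two-jet states add no quartic
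invariant below weight six. On the growing solution, $B=\gamma_0H$,
$Y=\gamma_0^5H$, and $X=\kappa\gamma_0^6H$ at leading order. This adds
$\kappa(q_F-Cq_A)\gamma_0^5$ to $Q/H$ and $\kappa q_A\gamma_0^6/2$ to the
growing eigenvalue. The first quartic-Casimir terms in the ratio
$r=\langle n_h\rangle_g/\langle n_h\rangle_q$ of the average hadron
multiplicities and in their growth rate are therefore
\begin{equation}
\frac{\delta r}{r}=-\frac{60\,\zeta_2\zeta_3}{N_c^2}\,\gamma_0^5,\qquad
\delta\,\frac{d\ln\langle n_h\rangle}{d\ln\mu^2}
=-\zeta_2\zeta_3\left(1+\frac{36}{N_c^2}\right)\gamma_0^6 .
\label{phys}
\end{equation}
For the same parameters, these amount to $-1.0\%$ and $-0.0018$. We have not
calculated the remaining color structures at these orders, which a fit of
$\alpha_s$ at N$^5$LL accuracy would need. We also make no statement about the
N$^6$LL terms.

In summary, given detector mixing and reciprocity, we have settled the range of
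validity of the SUSY-like relation. The relation reflects the tree-level
Casimir scaling of the BFKL detector and is exact as long as soft radiation is
described by color dipoles. Correlations among four charges break it at order
$\gamma_0^6$, by the $n_f$-independent amount in Eq.~(\ref{main}). The same
calculation yields the three-loop quadrupole spectrum in Eq.~(\ref{quad}), the
all-order logarithms in Eq.~(\ref{tower}), and the first quartic-Casimir
corrections to the measured multiplicities in Eq.~(\ref{phys}).

\end{document}
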